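\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newcommand\R{\mathbb R}
\newcommand\C{\mathbb C}
\newcommand\p{\partial}
\newcommand\we{\wedge}
\newcommand\ot{\otimes}
\newcommand\oo{\omega}
\newcommand\Id{\mathrm{Id}}
\newcommand\fp{\mathfrak p}
\newcommand\fh{\mathfrak h}
\newcommand\so{\mathfrak{so}}
\newcommand\co{\mathfrak{co}}
\newcommand\gl{\mathfrak{gl}}
\newcommand\ann{\mathfrak{ann}}
\newcommand\cA{\mathcal A}
\newcommand\cR{\mathcal R}
\newcommand\ip[1]{\langle #1\rangle}

\begin{document}

\title[Submaximal projective symmetry without a metric]{Submaximal projective symmetry of Weyl connections and of path structures with a light cone}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Kruglikov and Matveev bounded the projective algebra of a metric of non-constant curvature by $n^2-3n+5$, $n^2-3n+6$ or $n^2-3n+8$, according to the signature. We show that for $n\ge3$ the same sharp bounds hold for all Weyl connections. In indefinite signature they hold for every path structure containing the light rays of a nondegenerate cone field, which need not be quadratic. We find all indefinite extremal structures. For non-closed Weyl connections and $n\ge17$ we obtain the much smaller sharp bounds $\binom{n-1}2+2$, $\binom{n-1}2+3$ and $\binom{n-1}2+4$.
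\end{abstract}

\maketitle

\section*{Introduction}

Let $M$ be a connected manifold of dimension $n\ge3$. A {\it path structure} on $M$ consists of the solutions of a system $\ddot x+2G(x,\dot x)=0$, taken up to orientation-preserving reparameterization. Here $G$ is smooth on all of $TM\setminus0$ and positively 2-homogeneous in $\dot x$. The geodesics of a torsion-free connection are the basic example. The vector fields whose flows preserve the paths form the {\it projective algebra} $\fp$. The structure is {\it flat} if locally the paths are straight lines; the local algebra then has dimension $n^2+2n$.

For a connection that is not projectively flat, Egorov \cite{E} found the sharp bound $\dim\fp\le n^2-2n+5$. For the Levi-Civita connection of a metric of signature $(p,q)$, Kruglikov and Matveev \cite[Theorem 1]{KM} proved that the sharp bound is
\begin{equation}\label{KM}
n^2-3n+\sigma,\qquad
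\sigma=\begin{cases}5,&\min(p,q)=0\ \text{ (Riemannian signature)},\\
6,&\min(p,q)=1\ \text{ (Lorentzian signature)},\\
8,&\min(p,q)\ge2\ \text{ (general signature)}.\end{cases}
\end{equation}
The last case goes back to Mike\v s \cite{Mi}. These proofs count isometries and geodesically equivalent metrics, so they need a metric. We show that a conformal or causal hypothesis is enough.

A {\it Weyl connection} of signature $(p,q)$ is a torsion-free connection with $\nabla g=-2\theta\ot g$ for a metric $g$ of this signature and a 1-form $\theta$. It is {\it closed} if $\oo=d\theta$ vanishes, and then it is locally a Levi-Civita connection.

A {\it cone field} of signature $(p,q)$, $p,q\ge1$, is a conic hypersurface in $TM\setminus0$ that projects onto $M$ and is locally given by $L=0$, where $L(x,y)$ is positively 2-homogeneous in $y$ and $L_{yy}$ is nondegenerate of signature $(p,q)$. It need be neither quadratic nor closed: a germ at one direction of each tangent space suffices. Its {\it light rays} are the extremals of $L$ along which $L=0$. We call it a {\it light cone} of a path structure if all light rays are paths. For a quadratic cone and a connection this is the compatibility axiom of Ehlers, Pirani and Schild \cite{EPS}, which characterizes the geodesics of Weyl connections \cite{MS}.

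\begin{theorem}\label{T1}
Suppose that a non-flat path structure on $M^n$, $n\ge3$,
\begin{itemize}
\item[(a)] consists of the geodesics of a Weyl connection of signature $(p,q)$, or
\item[(b)] has a light cone of signature $(p,q)$.
\end{itemize}
Then $\dim\fp\le n^2-3n+\sigma$, with $\sigma$ as in \eqref{KM}.
\end{theorem}

The examples of \cite{KM} show that this is sharp. Case (b) includes all indefinite Finsler Lagrangians $L$ that are smooth and nondegenerate on $TM\setminus0$. Indeed, if $L$ had no zero on a Euclidean sphere in $T_xM$, then $L_{yy}$ would be definite at a minimum of $|L|$ on that sphere. Being variational is not enough: Egorov's structure comes from a Kropina Lagrangian \cite{KM2}. It is not metrizable by a pseudo-Riemannian or a convex Finsler metric \cite{KM,KM2}, and we now see that it has no light cone and contains no Weyl connection. For $n=2$ the bound 3 holds without any hypothesis by results of Lie and Tresse; see \cite{La}, where the Finsler models are found.

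Our second result shows that the extremal structures are metric after all.

\begin{theorem}\label{T2}
A Weyl connection attaining the bound of Theorem \ref{T1} is closed. If the bound is attained in case {\rm(b)}, then the paths are locally the geodesics of a connection. Near every point where its projective Weyl tensor is nonzero, they are the geodesics of
\begin{itemize}
\item $2\,dt\,dw\pm(1-kt/2)^{-2}x^2dt^2+dx^2+\sum_{i=4}^ndz_i^2$, $k\in\R$, in Lorentzian signature,
\item $dx\,dw+dy\,dz+y^2dw^2+\sum_{i=5}^n\pm dz_i^2$, in general signature.
\end{itemize}
All these metrics attain the bound.
\end{theorem}

These plane waves occur in \cite{KM}; the point is that there is nothing else. It is then natural to ask how symmetric a non-closed Weyl connection can be.

\begin{theorem}\label{T3}
Let $n\ge17$, or let $n\ge11$ and $\min(p,q)\le2$. The maximum of $\dim\fp$ over non-closed Weyl connections of signature $(p,q)$ is
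\begin{itemize}
\item $\binom{n-1}2+2$ in Riemannian signature,
\item $\binom{n-1}2+3$ in Lorentzian signature,
\item $\binom{n-1}2+4$ in general signature.
\end{itemize}
\end{theorem}

Thus above these values, roughly half of \eqref{KM}, Weyl connections and metrics have the same local symmetry dimensions, and hence the same gaps. Some restriction on $n$ is necessary: the round $S^3$ with the Hopf form as $\theta$ has four symmetries. We do not determine the maximum in the remaining low dimensions.

The affine bounds of \cite[Theorem 2]{KM} also extend to non-flat Weyl connections with $n\ge3$. They are at least \eqref{KM}, and a non-closed connection is not projectively flat (Lemma \ref{triv}), so Theorem \ref{T1} applies to it.

We bound $\fp$ through the annihilator of the curvature, as in Kruglikov and The \cite{KT}. The main step is a pointwise version of Penrose's plane wave limit \cite{P}, whose Finsler form was studied in \cite{AJW}. The upper bound of \cite{KM} is used only for Riemannian metrics.

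\section{Isotropy and basic estimates}\label{S1}

A {\it curvature tensor} on $V=T_xM$ is an element of $\Lambda^2V^*\ot\gl(V)$ satisfying the Bianchi identity. A projective change of connection adds to the curvature $R$ a tensor
\[
T^b(u,v)w=b(v,w)u-b(u,w)v+\bigl(b(v,u)-b(u,v)\bigr)w,\qquad b\in V^*\ot V^*.
\]
We identify the projective Weyl tensor $W$ with the class $[R]$ modulo these tensors, and write $\ann(W)$ for its annihilator in $\gl(V)$.

A general path structure has the Douglas tensor
\[
D^i_{jkl}=\p_{y^j}\p_{y^k}\p_{y^l}\bigl(G^i-\tfrac1{n+1}y^i\p_{y^m}G^m\bigr).
\]
It is a projective invariant, homogeneous of degree $-1$ in $y$. It vanishes identically iff the paths are locally the geodesics of a connection, and the structure is flat iff moreover $W\equiv0$; see \cite{Sh}.

The equations for projective fields have the same symbol as in the flat case. So a field $\xi\in\fp$ is determined by its 2-jet at any point, and if $j^1_x\xi=0$, its quadratic part is $\psi(y)y$ with $\psi\in V^*$. Let $\fh\subset\gl(V)$ consist of the linear parts of the fields of $\fp$ vanishing at $x$.

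\begin{lemma}\label{iso}
If $D_x\ne0$, then $\dim\fp<\binom{n+1}2\le n^2-3n+6$. If $D\equiv0$ and $W_x\ne0$, then the isotropy algebra at $x$ is isomorphic to $\fh\subset\ann(W_x)$, and $\dim\fp\le n+\dim\fh$.
\end{lemma}

\begin{proof}
Let $\xi\neq0$ and $j^1_x\xi=0$, so $\psi\ne0$. Differentiate $L_\xi D=0$, respectively $L_\xi W=0$, at $x$ along a vector $u$ with $\psi(u)=1$. We find that $\Id+u\ot\psi$ annihilates $D_x$, respectively $W_x$. This operator has eigenvalues 1 and 2, so it is invertible on $(1,3)$-tensors. It does not annihilate $D_x\ne0$ either, since the stabilizer of $D_x$ is compact (Proposition \ref{comp} in the Appendix). Hence in both cases $\dim\fp\le n+\dim\fh$.

If $D_x\ne0$, then $\fh\subset\so(n)$ in some basis. Suppose that $\fh=\so(n)$. Averaging, we write $D_x$ as the third derivative of an $SO(n)$-equivariant, divergence-free, 2-homogeneous vector field on $V\setminus0$. For $n\ge3$ equivariance gives the form $c|y|y$, so the field is zero, a contradiction.
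\end{proof}

Now let $D\equiv0$ and $W_x\ne0$. The values at $x$ of the connections in the projective class form an affine space over $V^*$. The isotropy algebra acts on it, which gives a class $[c]\in H^1(\fh,V^*)$. If $\fp$ is transitive near $x$ and $[c]=0$, there is a $\fp$-invariant connection in the projective class near $x$.

\begin{lemma}\label{sym}
Let the orbits of $\fp$ have constant dimension near $x$. Suppose that $\fh\ot\C$ contains a completely reducible subalgebra $\mathfrak r$ with no nonzero invariant tensors of valence $1$, $3$ or $5$. Then near $x$ the projective class contains a $\fp$-invariant locally symmetric connection. Its curvature at $x$ takes values in $\ann(W_x)$.
\end{lemma}

\begin{proof}
The covectors annihilating the orbit are $\fh$-invariant, so $\fp$ is transitive. As $H^1(\mathfrak r,V^*_\C)=0$, we may assume that $c|_{\mathfrak r}=0$ after adding a complex coboundary. Then $c$ is $\mathfrak r$-equivariant and extends to an equivariant map $\gl(V_\C)\to V_\C^*$, so $c=0$. Hence $[c]=0$ over $\R$ as well. For the invariant connection, $\nabla R$ is an invariant 5-tensor and vanishes. The Ricci identity gives $R(u,v)\cdot R=0$.
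\end{proof}

We call $W'\ne0$ a {\it degeneration} of $W$ if it lies in the closure of the orbit $GL(V)\cdot W$. This orbit contains the positive multiples of $W$. It is semialgebraic, so its boundary has smaller dimension. Therefore
\begin{equation}\label{deg}
\dim\ann(W)\le\dim\ann(W'),\quad\text{with equality only if }W'\in GL(V)\cdot W.
\end{equation}

\section{Curvature of Weyl connections}\label{S2}

Fix a scalar product $g=\ip{\cdot,\cdot}$ on $V$, and put $|z|^2=\ip{z,z}$. Identify $V^*$ with $V$, and $\Lambda^2V$ with $\so=\so(g)$ by $(u\we v)w=\ip{v,w}u-\ip{u,w}v$. Then $\ip{X,z\we w}=\ip{z,Xw}$. The tensors $T^b$ with $b\in\R g$ are those of constant curvature.

\begin{lemma}\label{triv}
If $e\ne0$ and $T^b(e,v)\in\co$ for all $v$, then $b\in\R g$.
\end{lemma}

\begin{proof}
We have $b(v,w)\ip{e,w}-b(e,w)\ip{v,w}=\mu(v)|w|^2$. Restrict to $w\in e^\perp$ and vary $v$. Since $\dim e^\perp\ge2$, we get $b(e,\cdot)=\lambda\ip{e,\cdot}$. Then $\mu=0$, as $e^\perp$ is not totally null, and so $b=\lambda g$.
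\end{proof}

The curvature of a Weyl connection has the form $R=R^0+\oo\ot\Id$ with $R^0:\so\to\so$. By the lemma, $\oo\ne0$ implies $W\ne0$. For any $P\in\gl(V)$,
\[
C^P(u,v)=u\we Pv+Pu\we v+\ip{u,(P-P^*)v}\,\Id
\]
is a $\co$-valued curvature tensor. Every $\co$-valued curvature tensor is therefore $R=R^s+C^{\oo/2}$, where $R^s$ is a Riemann curvature tensor of $g$. Thus $R^0=R^s+\frac12\mathrm{ad}_\oo$, and its adjoint $\cR=R^s-\frac12\mathrm{ad}_\oo$ satisfies
\begin{equation}\label{skew}
\ip{X,\cR Y}-\ip{\cR X,Y}=\ip{[\oo,X],Y}.
\end{equation}
For symmetric operators $a,a'$ and $X=z\we az$, $Y=w\we a'w$, the right side equals
\begin{multline}\label{four}
\ip{\oo z,w}\ip{az,a'w}-\ip{\oo z,a'w}\ip{az,w}\\
+\ip{z,w}\ip{\oo az,a'w}-\ip{z,a'w}\ip{\oo az,w}.
\end{multline}

Let $A\in\ann(W)$, so that $A\cdot R=T^b$. Apply $A$ to the identity $R(u,v)\cdot g^{-1}=2\oo(u,v)g^{-1}$ and evaluate on $(z,z)$. With $a=A+A^*$ and $\ip{u,\Lambda z}=-b(u,z)$, we get for some 2-form $\tau$
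\begin{equation}\label{E}
\cR(z\we az)=|z|^2\tau+z\we\Lambda z\qquad\text{for all }z\in V.
\end{equation}
For metrics this is the sectional operator equation of \cite{BKM}. Let $\cA\ni\Id$ be the space of all symmetric $a$ for which \eqref{E} holds with some $\tau,\Lambda$. It does not change when a constant curvature tensor is added to $R$. By Lemma \ref{triv}, the algebra $\ann(W)\cap\co$ preserves $\cA$ and annihilates $\oo$. With $\fh_c=\fh\cap\co$ we have
\begin{equation}\label{count}
\ann(W)\subset\so\oplus\cA,\qquad\dim\fh\le\dim\fh_c+\dim\cA-1.
\end{equation}

\begin{lemma}\label{str}
Let $\oo\ne0$, and let $g$ be definite or $n\ge5$.
\begin{enumerate}
\item Every $a\in\cA$ has minimal polynomial of degree at most $2$. If $n\ge5$, then $a\oo+\oo a=\lambda\oo$ and $a^2-\lambda a$ is scalar, for some $\lambda$.
\item The algebra $\ann(W)$ annihilates $\oo$.
\item After adding a constant curvature tensor to $R$, the space $\cA$ consists of the symmetric operators commuting with all $R(u,v)$, and $A\cdot R$ has constant curvature for all $A\in\ann(W)$.
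\item The form $\oo$ vanishes on the kernel of every nonzero $a\in\cA$.
\end{enumerate}
\end{lemma}

\begin{proof}
Complexify. Together with (1) we prove that $\tau=0$ and that $\Lambda$ is a combination of $\Id$ and $a$.

Suppose first that $a$ is diagonalizable, with an orthonormal eigenbasis $e_i$ and eigenvalues $a_i$. By \eqref{E}, $\tau\we e_i=0$ for all $i$, so $\tau=0$. Then $\Lambda$ is scalar on each eigenspace, and $e_i\we e_j$ is an eigenvector of $\cR$ whenever $a_i\ne a_j$. Now \eqref{skew} with $X=e_i\we e_j$, $Y=e_k\we e_j$ gives $\oo(e_i,e_k)=0$ if $a_j\notin\{a_i,a_k\}$. Hence $a$ has at most two eigenvalues, and $\Lambda$ has the required form.

Next let $n\ge5$, and let $a\in\cA$ be any non-scalar element. Substitute \eqref{E} and \eqref{four}, with $a'=a$, into \eqref{skew}. Differentiating in $w$ at $w=z$, for null $z$, gives
\[
\bigl(\ip{a^2z,z}\,\oo-\ip{az,z}\,\nu\bigr)z=2\tau(z,az)\,z,\qquad\nu=a\oo+\oo a+\Lambda-\Lambda^*\in\so.
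\]
Since $n\ge5$, the null eigenvectors of a nonzero skew operator form a set of dimension at most $n-3$. So those of the nonzero members of a pencil are not dense in the null cone, which is irreducible of dimension $n-1$. Hence the operator in brackets vanishes for all null $z$. Thus $\nu=\lambda\oo$, and $a^2-\lambda a$ is scalar.

If $a$ is not diagonalizable, we may therefore assume that $a^2=0$; then $\dim\ker a\ge3$. If $\ker a$ is not totally null, \eqref{E} gives $\tau\we z=0$ on it, so $\tau=0$. In either case $z\we\Lambda z=0$ on $\ker a$, and after subtracting a scalar $\Lambda$ vanishes there. Polarizing \eqref{E} at $(z,az)$ gives
\[
2\ip{z,az}\tau+az\we\Lambda z=0.
\]
If $\ker a$ is totally null, it equals $\operatorname{im}a$, and $\tau\we az=0$ again forces $\tau=0$. Hence $\Lambda$ is a multiple of $a$.

In particular $\Lambda$ is symmetric, which completes (1). Taking the trace of $(A\cdot R)(u,v)=T^b(u,v)$ with $b$ symmetric gives (2). Modulo scalars, $\Lambda$ depends linearly on $a$ and is proportional to it, so the factor is a constant $\kappa$. After replacing $R^0$ by $R^0-\kappa$, every $\Lambda$ is scalar and \eqref{E} reads $\cR(z\we az)=0$. This is (3). Finally, let $au=av=0$. The Bianchi identity gives $aR(u,v)=0$, and the symmetric part of this operator is $\oo(u,v)a$. This proves (4).
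\end{proof}

\section{Riemannian signature}\label{S3}

For a closed connection we apply \cite[Theorem 1]{KM} near a point where $W\ne0$. So let $g$ be definite and $\oo_x\neq0$, with $x$ chosen so that the orbit dimension is locally constant. We show that $\dim\fh\le(n-2)^2$, whence $\dim\fp<n^2-3n+5$.

As $\fh_c$ annihilates $\oo$, it is a proper subalgebra of $\so(n)$. So $\dim\fh_c\le\binom{n-1}2$ for $n\ne4$, and $\dim\fh_c\le4$ for $n=4$ \cite[Ch.~II]{Ko}. By \eqref{count} we are done if $\dim\cA=1$. Otherwise, by Lemma \ref{str}, $V$ is the sum of two irreducible modules for the operators $R^0(u,v)$.

If they are inequivalent, then $\dim\cA=2$, which suffices for $n\ge5$. The algebra $\fh_c$ preserves both summands. This gives $\dim\fh_c\le3$ for $n=4$. For $n=3$ it gives $\fh_c=0$, because $\oo$ vanishes on the 2-dimensional summand.

If they are equivalent, then $n$ is even and $\dim\cA\le6$, which suffices for $n\ge6$. For $n=4$, all $R^0(u,v)$ are multiples of one complex structure, so $R=\Omega\ot\Id_{\C^2}$ with a complex 2-form $\Omega$. By the Bianchi identity $\Omega$ is a multiple of $dz_1\we dz_2$. The space $\cA$ consists of the Hermitian operators, so $\ann(W)\cap\co=\mathfrak{su}(2)$, and $\ann(W)=\mathfrak{sl}(2,\C)$ by \eqref{count}.

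This algebra has no 5-dimensional real subalgebra, so it remains to exclude $\fh=\mathfrak{sl}(2,\C)$. In that case Lemma \ref{sym} applies with $\mathfrak r$ spanned by $\operatorname{diag}(1,-1)$. It represents $W$ by an equivariant map from $\Lambda^2V\simeq\R^2\oplus\R^{1,3}$ to $\mathfrak{sl}(2,\C)$. Such a map is zero, a contradiction.

\section{Lorentzian and general signature}\label{S4}

The null cone of an indefinite Weyl connection is a light cone, so it remains to treat case (b). By Lemma \ref{iso} we may assume that $D\equiv0$. Theorem \ref{T1} then follows from the next statement.

\begin{prop}\label{main}
In case {\rm(b)}, if $W_x\ne0$, then $\dim\ann(W_x)\le n^2-4n+\sigma$. If equality holds, then $W_x=[R]$ and $\ann(W_x)=\ann(R)$, where
\begin{equation}\label{model}
R=\pm(\alpha\we\beta)\ot(\alpha\we\beta)
\end{equation}
for some scalar product of signature $(p,q)$. Here $\alpha$ is null and $\beta\perp\alpha$. The vector $\beta$ is non-null in Lorentzian signature and null in general signature.
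\end{prop}

\begin{proof}
{\it Step 1: a pointwise condition.} Let $G_L$ be the spray of $L$, and let $G_\nabla$ be the spray of a connection in the projective class. They differ by a multiple of $y$ on the cone. So $G_L=G_\nabla+fy+LZ$ near the cone, with smooth $f$ and $Z$.

Write $L_i=\p_{y^i}L$, and let $\nabla_i$ be the horizontal covariant derivative of $\nabla$. The standard identity $\p_{x^i}L=L_j\,\p_{y^i}G_L^j$ takes the form $\nabla_iL=\mu L_i+L\nu_i$. Differentiate once more, and use that $\nabla_j$ commutes with $\p_{y^i}$. On the cone, for $u,v\in\ker d_yL$, we get $u^iv^j\nabla_j\nabla_iL=\mu^2L_{ij}u^iv^j$, which is symmetric. By the Ricci identity,
\begin{equation}\label{C}
d_yL\bigl(R(u,v)y\bigr)=0\qquad\text{whenever }L(y)=0,\ \ u,v\in\ker d_yL.
\end{equation}
Here $d_y$ is the differential along $V$. This condition depends only on $W=[R]$.

{\it Step 2: passing to a quadratic cone.} Take $e_+\in V$ on the cone, and put $g=\frac12L_{yy}(e_+)$. Then $e_+$ is $g$-null, and $L(y)-g(y,y)$ vanishes to third order along $\R_+e_+$. Choose a null $e_-$ with $\ip{e_+,e_-}=1$, and put $\alpha=\ip{e_-,\cdot}$ and $V'=\{e_+,e_-\}^\perp$. Let $B_t\in O(g)$ be the boost that multiplies $e_\pm$ by $t^{\pm1}$ and fixes $V'$.

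As $t\to\infty$ we have $B_ty/t=\alpha(y)e_++O(1/t)$. Hence
\[
L(B_ty)=g(y,y)+O(1/t),
\]
together with derivatives, on compact subsets of $\{\alpha>0\}$. Along a subsequence, $B_t^*W/\|B_t^*W\|$ converges to a degeneration $W'=[R']$ of $W$. Condition \eqref{C} passes to the limit, so $R'$ satisfies it for $L=|y|^2$.

{\it Step 3: $W'$ has a $\co$-valued representative.} Consider the 2-form $\Theta(u,v)=\ip{R'(u,v)y,y}$, whose coefficients are quadratic in $y$. By \eqref{C}, $y\we\Theta=|y|^2\gamma$, where $\gamma$ is a 3-form with linear coefficients and $y\we\gamma=0$. Exactness of the Koszul complex gives first $\gamma=y\we\gamma_0$, and then $\Theta=|y|^2\gamma_0+y\we\psi$, with $\gamma_0$ constant and $\psi$ linear in $y$. Subtracting a suitable $T^b$ from $R'$ removes the last term. So we may assume that $R'=R^s+C^{\oo/2}$, as in Section \ref{S2}.

{\it Step 4: $R^s$ has constant curvature.} Then we may take $R^s=0$, and $\oo\ne0$. For null $z$, \eqref{E} gives $z\we\oo z\we az=0$. Thus $\ip{az,z}=0$ unless $z$ is an eigenvector of $\oo$, and so $a$ is scalar. Hence $\ann(W')$ lies in $\co$ and annihilates $\oo$. No line in $\Lambda^2V$ is $\so$-invariant, so
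\[
\dim\ann(W')\le\dim\co-2=\tbinom n2-1<n^2-4n+6.
\]

{\it Step 5: passing to a plane wave.} Otherwise $\ip{R^s(u,e)e,u}\ne0$ for some null $e$ and some $u\perp e$ \cite[Proposition 8.28]{O}. Choose $e_\pm,\alpha,V',B_t$ anew, with $e_+=e$. The boost has weights at most 1 on $\Lambda^2V$. Therefore $t^{-2}B_t^*R'$ tends to
\[
R_S(u,v)=e_-\we S\bigl(\alpha(u)v-\alpha(v)u\bigr),
\]
where $S\ne0$ is a symmetric operator on $V'$, extended by $Se_\pm=0$.

Suppose that $V'$ is indefinite and $S$ is not scalar. Then $\ip{Su,u}\neq0$ for some null $u\in V'$, and a boost of $V'$ degenerates $S$ to $\pm\beta\ot\beta$ with $\beta$ null. So $W$ degenerates to $[R_S]$, where either
\begin{itemize}
\item[(I)] $S$ is diagonalizable over $\R$, of rank $j$, $1\le j\le n-2$; or
\item[(II)] the signature is general and $S=\pm\beta\ot\beta$ with $\beta$ null.
\end{itemize}

{\it Step 6: the annihilator of a plane wave.} Put $R=R_S$ and $N=\{e:R(e,\cdot)=0\}\ni e_-$. The vectors $R(u,v)w$ span $E=N^\perp$.

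Let $A\cdot R=T^b$. Then $T^b(e_-,v)=-R(Ae_-,v)$ is skew, so $b=\lambda g$ by Lemma \ref{triv}. Moreover $\lambda\,e_-\we v$ annihilates $e_-$ for all $v$, so $\lambda=0$. Thus $\ann[R]=\ann(R)$.

This algebra preserves $N$. The kernel of its action on $V/N$ is $\operatorname{Hom}(V/E,N)$, of dimension $(\dim N)^2$. In case (II) we have $\dim V/N=2$, so $\dim\ann(R)\le(n-2)^2+4$.

In case (I) we have $\dim V/N=j+1$. The square of the operator $u\mapsto R(u,y)y$ has trace $\alpha(y)^4\operatorname{tr}S^2$, so $\ann(R)$ annihilates $\alpha$. For $y\in\ker\alpha$ we have $R(u,y)y=\alpha(u)\ip{Sy,y}e_-$. So $\ann(R)$ acts on $\ker\alpha/N$ conformally with respect to $\ip{S\cdot,\cdot}$. Hence
\[
\dim\ann(R)\le(n-j-1)^2+j+\tbinom j2+1.
\]
The right side is strictly convex in $j$. It equals $(n-2)^2+2$ for $j=1$. For $j=n-2>1$ it equals $\binom{n-1}2+2$, which is smaller. Now \eqref{deg} gives both claims.
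\end{proof}

\section{The submaximal models}\label{S5}

Here we prove Theorem \ref{T2}. Riemannian signature was settled in Section \ref{S3}. Assume equality in case (b). Then $D\equiv0$ by Lemma \ref{iso}. Near a point $x$ with $W_x\ne0$ the algebra $\fp$ is transitive, and $\fh=\ann(R)$ with $R$ given by \eqref{model}.

The curvature at $x$ of any connection in the class is $R+T^b$. For a Weyl connection, Lemma \ref{triv} with $e\in N$ shows that $b$ is symmetric, and taking traces gives $\oo_x=0$. The same holds where $W=0$, so the connection is closed.

\smallskip
{\it General signature.} Here $E\subset N$. If $\pi$ is a projection onto $E$, then $\zeta=\Id+2\pi$ lies in $\fh$ and has eigenvalues 1 and 3. Lemma \ref{sym} with $\mathfrak r=\C\zeta$ gives a locally symmetric connection with curvature $R+T^b$. The form $b$ is $\zeta$-invariant, hence zero.

A locally symmetric connection is determined by its curvature at a point, and $\Id-2\pi$ maps $R$ to $-R$. So there is only one local model. It is the metric of the theorem, which attains the bound by \cite[\S4]{KM}.

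\smallskip
{\it Lorentzian signature.} In a suitable basis $\p_t,\p_x,\p_w,\p_{z_i}$ of $V$, with $\alpha=dt$, we have $\pm R=R_1-R_2$, where
\[
R_1=(dt\we dx)\ot\p_x\ot dt,\qquad R_2=(dt\we dx)\ot\p_w\ot dx.
\]
The algebra $\fh$ is spanned by $\operatorname{Hom}(V/E,N)$, by $\p_x\ot dt-\p_w\ot dx$, and by $\zeta=\operatorname{diag}(0,1,2,1,\dots,1)$. Extend $R$ and $\alpha$ to $\fp$-invariant tensor fields.

We first show that $[c]=0$. After adding a coboundary, $c(\zeta)\in\R\alpha$. Since $\alpha$ is invariant, $c$ is then $\zeta$-equivariant. The eigenvalues of $\zeta$ are $\ge0$ on $\fh$ and $\le0$ on $V^*$. So we need only consider $A\in\fh$ commuting with $\zeta$, for which $c(A)=\lambda\alpha$ and $A\p_t=0$. For the corresponding field $\xi$ we have $L_\xi(\nabla\alpha)=\pm2\lambda\,\alpha\ot\alpha$ at the base point. Evaluating on $(\p_t,\p_t)$ gives $\lambda=0$.

Let $\nabla$ be an invariant connection. Since $R$ has constant algebraic type, $\nabla_{\p_t}R\in\gl(V)\cdot R$. This tensor is invariant under the diagonal part of $\fh$, which annihilates $\p_t$ and has distinct weights on $V$. Hence $\pm\nabla_{\p_t}R=k_1R_1-k_2R_2$.

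The projective change by $\lambda\alpha$ subtracts $(4\lambda,3\lambda)$ from $(k_1,k_2)$. So we can make $k_1=k_2=k$. As $\p_t$ generates the $\fh$-module $V$, we get $\nabla R=k\,\alpha\ot R$.

The only $\zeta$-invariant bilinear forms are the multiples of $\alpha\ot\alpha$. Hence $d\alpha=0$, so the curvature $R+T^b$ of $\nabla$ takes values in $\ann(R)=\fh$. Also $b=\mu\,\alpha\ot\alpha$. But $T^b(\p_x,\p_t)=\mu\,\p_x\ot dt$ lies in $\fh$ only for $\mu=0$. So $R$ is the curvature of $\nabla$. Its Ricci tensor is $\pm\alpha\ot\alpha$, and therefore
\[
\nabla R=k\,\alpha\ot R,\qquad\nabla\alpha=\tfrac k2\,\alpha\ot\alpha.
\]

These equations determine the curvature in a parallel frame along every geodesic. By Cartan's theorem, any linear isomorphism matching $(R,\alpha)$ for two such connections with the same $k$ extends to a local affine map. The Lorentzian metrics of Theorem \ref{T2} satisfy the equations, with $\alpha=dt/(1-kt/2)$ and either sign of $R$. So they are the models. The same extension property gives each of them $n+\dim\ann(R)=n^2-3n+6$ local affine fields. \qed

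\section{Non-closed Weyl connections}\label{S6}

We now prove Theorem \ref{T3}. Put $s=\min(p,q,2)$. In each of the following examples, $\binom{n-1}2+2+s$ independent homotheties of $g$ preserve $\theta$, and hence the connection.
\begin{itemize}
\item $s=0$: the product of the hyperbolic plane $(dx^2+dy^2)/y^2$ with $\R^{n-2}$, and $\theta=dx/y$.
\item $s=1$: anti-de Sitter space in $\R^{2,n-1}$, and $\theta=\ell_1d\ell_2-\ell_2d\ell_1$, where the linear functions $\ell_1,\ell_2$ span a totally null plane. The symmetries form the stabilizer of $\ell_1\we\ell_2$ in $\so(2,n-1)$.
\item $s=2$: the flat $\R^{p,q}$, with $\theta$ given by the same formula. The symmetries are the stabilizer of $\ell_1\we\ell_2$ in $\co(p,q)$ and $n-2$ translations.
\end{itemize}

Suppose now that $\dim\fp$ is larger. Choose $x$ with $\oo_x\ne0$ and locally constant orbit dimension. Normalize $R$ as in Lemma \ref{str}(3). By Lemma \ref{iso},
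\begin{equation}\label{big}
\dim\fh\ge\tbinom{n-2}2+s+1.
\end{equation}

{\it Step 1: $\dim\cA\le4$.} By Lemma \ref{str}, $\cA=\R\,\Id\oplus\cA_0$, where the elements of $\cA_0$ anticommute with $\oo$ and have scalar squares. The expression \eqref{four} vanishes for $a,a'\in\cA_0$. Putting $w=z$, we see that on the null cone the fraction $\ip{\oo az,z}/\ip{az,z}$ does not depend on $a\in\cA_0\setminus0$. For $n\ge5$ the ring $\R[z]/(|z|^2)$ is factorial (Klein--Nagata). The reduced denominator divides every $\ip{az,z}$, so for $\dim\cA_0\ge2$ it has degree 0 or 1.

If the degree is 0, then $\oo a=\lambda a+\mu\,\Id$ with $\lambda$ fixed. Since $\oo a$ anticommutes with $a$, we get $\mu=0$. Now \eqref{four} becomes $\ip{(\oo+\lambda)z,w}\ip{az,a'w}=0$. So $U=\cA_0V$ is totally null; put $k=\dim U$. For generic $u,v$, the map $a\mapsto(au,av)\in U^2$ is injective by Lemma \ref{str}(4), and $\ip{au,v}=\ip{av,u}$. Hence $\dim\cA_0\le2k-1$.

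If the degree is 1, then modulo scalars $\cA$ consists of the operators $e\ot f+f\ot e$, with $e$ fixed and $f$ in a subspace $U$ of dimension $k=\dim\cA_0$. By Lemma \ref{str}(1) each of them is scalar on its image. This forces $|f|^2=0$, so $U$ is again totally null.

Thus if $\dim\cA_0>3$, then $\fh_c$ preserves a totally null subspace $U$ of dimension $k\ge3$, and $\dim\cA_0\le2k-1$. In this case $\min(p,q)\ge3$ and $n\ge17$. By \eqref{count} and \eqref{big}, $\fh_c$ has codimension at most $2n+2k-6$ in $\co$.

On the other hand, the stabilizer of $U$ has codimension $k(n-k)-\binom{k+1}2$. The orbit of $\oo$ under this stabilizer has dimension at least $2k-3$. Indeed, over $\C$ its closure contains the decomposable elements of $\Lambda^2U$, by Borel's fixed point theorem. So $k(n-k)-\binom{k+1}2\le2n-3$. For $n\ge17$ this fails at $k=3$ and at $k=n/2$, hence by concavity for all admissible $k$.

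{\it Step 2: the conformal part of the isotropy.} Now $\fh_c$ has codimension at most $2n$ in $\co$. If $\operatorname{rank}\oo\ge4$, the centralizer of $\oo$ in $\gl(V)$ has dimension at most $(n-4)^2+16$. Its centralizer in $\so$ has at most half this dimension, see \cite[\S6.1]{CM}. The orbit of $\oo$ would then have dimension at least $\frac72n-16>2n$. So $\oo$ has rank 2.

From now on put $K=\ker\oo$, $E=K^\perp$ and $d=\dim(E\cap K)\le s$. Let $Z$ be a complement to $E\cap K$ in $K$. It is nondegenerate, of dimension $m\ge7$.

Let $\mathfrak n\supset\fh_c$ be the annihilator of $\oo$ in $\co$. To $A\in\mathfrak n$ assign its action $B\in\mathfrak{sl}(V/K)$ and its scalar part $\lambda$. The kernel of $A\mapsto(B,\lambda)$ is $\Lambda^2K$, and the image is as follows.
\begin{itemize}
\item $d=0$: $B$ is skew and $\lambda=0$ (dimension 1).
\item $d=1$: $B$ has a prescribed eigenline, with eigenvalue $\lambda$ (dimension 2).
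\item $d=2$: $B$ and $\lambda$ are arbitrary (dimension 4).
\end{itemize}
By \eqref{count} and \eqref{big}, $\fh_c\cap\Lambda^2K$ has codimension at most 4 in $\Lambda^2K$. A proper subalgebra of $\so(Z)$ has codimension at least $m-2>4$. So $\fh_c$ contains a Levi factor of $\Lambda^2K$, and with it all nontrivial irreducible submodules of $\Lambda^2K$. These generate the algebra, so $\Lambda^2K\subset\fh_c$.

{\it Step 3: the curvature.} Invariance under $\so(Z)$ gives $R^s=C^Q+R'$, where $Q$ is symmetric and scalar on $Z$, and $R'(Z,\cdot)=0$. If $C^Q(e,\cdot)=0$ for a symmetric $Q$, then $Qe=\lambda e$ and $(Q+\lambda)V\subset\R e$. Two independent such vectors $e$ force $Q=0$. So the decomposition is unique and does not depend on $Z$. The possible $Z$ span $K$, and we obtain
\begin{equation}\label{form}
R(u,v)=C^P(u,v)+c\,\oo(u,v)\,\oo+\epsilon\,u\we v,\qquad P\in E\ot E,\quad P-P^*=\oo.
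\end{equation}
By uniqueness, $\fh_c$ annihilates the bilinear form $P$. We shall use the following fact.

\smallskip
$(*)$ {\it If all values of a tensor \eqref{form}, with any $\epsilon$, preserve $K$, then $R^0(u,v)$ and $R(u,v)$ have traces $\oo(u,v)$ and $3\oo(u,v)$ on $V/K$.}
\smallskip

Indeed, $R(z,u)=z\we(P+\epsilon)u$ for $z\in K$, so $(P+\epsilon)V\subset K$. If $\epsilon\ne0$, then $-P/\epsilon$ is the orthogonal projection onto $E$, contrary to $\oo\ne0$. So $\epsilon=0$ and $PV\subset K$, and the traces can be read off from \eqref{form}.

As $\dim\cA\le4$, the algebra $\Lambda^2K$ acts trivially on $\cA$. Hence $\cA\subset\R\,\Id+S^2E$. An element of rank 2 in $\cA\cap S^2E$ would give an $R^0$-invariant scalar product on $V/K$, contradicting $(*)$. So either $\cA=\R\,\Id$, or $\cA=\R\,\Id+\R\,e\ot e$ with $e\in E$ and $R^0(\cdot,\cdot)e=0$.

{\it Step 4: an element with odd eigenvalues.} We claim that $\fh\ot\C$ contains a diagonalizable $\zeta$ that acts on $Z$ by an integer and on $Z^\perp$ with odd integer eigenvalues.

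Put $\bar\fh=\fh_c/\Lambda^2K$. It is enough to find $(B,\lambda)\in\bar\fh\ot\C$ where $B$ has eigenvalues $\pm1$ and $\lambda\in\mathbb Z$. Indeed, take the semisimple part of a preimage commuting with $\so(Z)$. Its eigenvalues on $Z^\perp$ are among $\pm1$ and $2\lambda\pm1$. For $d\le1$ the condition on $\lambda$ is automatic.

If $\fh=\fh_c$, then $\dim\bar\fh\ge d+1$, and the list in Step 2 provides such a pair. (For $d=2$, $\bar\fh$ meets $\mathfrak{sl}(2)$ in dimension at least 2.)

Otherwise $\dim\bar\fh\ge s$, and $\fh_c$ preserves the line $\R e$. No $B$ occurring in $\bar\fh$ is nonzero and nilpotent. Indeed, such a $B$ forces $e\in K$. Then $R^0e=0$ gives $P+\epsilon=f\ot e$ for some $f$, so $\epsilon=0$ and $\oo=f\we e$. But then $B$ preserves the nondegenerate form $P+P^*$ on $V/K$, which is impossible. For $s\ge1$ this yields the required pair. (For $d=2$, $\bar\fh$ is spanned by $(0,1)$ and some $(B,0)$.)

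It remains to treat $s=0$, $\fh\ne\fh_c$. Let $\pi$ be the orthogonal projection onto $\R e$. Every $A\in\fh$ annihilates $\oo$. So modulo $\Lambda^2K$ and scaling, $A\in\fh\setminus\fh_c$ equals $\Id-2\pi+A_0$ with $A_0\in\so(E)$. Put $f=A_0e$. Applying $(A\cdot R)(u,v)=\kappa\,u\we v$ to $e$ gives
\[
R^0(u,v)f=-\kappa\,(u\we v)e.
\]
If $f\ne0$, pairing with $f$ gives $\kappa=0$, and then $f\ot f\in\cA$, which is false. So $A_0=0$, and we take $\zeta=\Id-2\pi$.

{\it Step 5: the contradiction.} Each component of an $\so(Z)$-invariant tensor of valence at most $5<m$ has an even number of indices in $Z$. If the valence is odd, its $\zeta$-weights are therefore odd. So Lemma \ref{sym} applies to $\mathfrak r=\so(Z)_\C\oplus\C\zeta$. It gives a tensor $R+T^b$ with values in $\ann(W)\subset\so\oplus\cA$.

Thus $b(v,w)\ip{u,w}-b(u,w)\ip{v,w}$, as a quadratic form in $w$, belongs to $\cA$. It vanishes on $\{u,v\}^\perp$, so it is zero for generic $u,v$, and hence for all $u,v$. By Lemma \ref{triv}, $b\in\R g$, and $R+T^b$ is again of the form \eqref{form}. Its values annihilate $\oo$ by Lemma \ref{str}(2). So they preserve $K$ and are trace-free on $V/K$. This contradicts $(*)$ and proves Theorem \ref{T3}. \qed

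\appendix
\section{The stabilizer of the Douglas tensor}

\begin{prop}\label{comp}
Let $D:V\setminus0\to V\ot S^3V^*$ be smooth, nonzero and positively homogeneous of degree $-1$. Then its stabilizer in $GL(V)$ is compact.
\end{prop}

\begin{proof}
An element $h$ of the stabilizer satisfies
\[
D(y)(u,v,w)=h^{-1}D(hy)(hu,hv,hw).
\]
Fix a Euclidean norm, and put $r=\|h\|$, $\kappa=\|h\|\,\|h^{-1}\|$. Write this identity for $h^{-1}$ and take the maximum over $|y|=1$. We get $1\le r^2(\kappa/r)^3$, that is, $\|h\|\le\kappa^3$. Likewise $\|h^{-1}\|\le\kappa^3$. So if the stabilizer is not compact, it contains a sequence $h_j$ with $\kappa_j\to\infty$.

Choose unit vectors $e_j$ with $|h_je_j|=r_j/\kappa_j$. We may assume that $e_j\to e$ and $h_j/r_j\to h_\infty\ne0$. For $y\notin\ker h_\infty$, differentiating the identity five times gives
\[
|\p_{e_j}^5D(y)|\le C\,\frac{\kappa_j}{r_j}\,r_j^3\Bigl(\frac{r_j}{\kappa_j}\Bigr)^5|h_jy|^{-6}\le C_y\,\frac{r_j}{\kappa_j^4}\to0.
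\]
Thus $\p_e^5D=0$. So $D$ is polynomial on every line parallel to $e$ that misses the origin. It tends to zero at infinity, and hence $D=0$, a contradiction.
\end{proof}

\begin{thebibliography}{BKM}

\bibitem[AJW]{AJW} A.\,B. Aazami, M.\,\'A. Javaloyes, M.\,C. Werner, {\it Finsler pp-waves and the Penrose limit}, arXiv:2205.01162.

\bibitem[BKM]{BKM} A.\,V. Bolsinov, V. Kiosak, V.\,S. Matveev, {\it A Fubini theorem for pseudo-Riemannian geodesically equivalent metrics}, J. London Math. Soc. {\bf80} (2009), 341--356.

\bibitem[CM]{CM} D. Collingwood, W. McGovern, {\it Nilpotent orbits in semisimple Lie algebras}, Van Nostrand Reinhold, 1993.

\bibitem[E]{E} I.\,P. Egorov, {\it Collineations of projectively connected spaces}, Dokl. Akad. Nauk SSSR {\bf80} (1951), 709--712.

\bibitem[EPS]{EPS} J. Ehlers, F. Pirani, A. Schild, {\it The geometry of free fall and light propagation}, in: General Relativity, Clarendon Press, 1972, 63--84.

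\bibitem[Ko]{Ko} S. Kobayashi, {\it Transformation groups in differential geometry}, Springer, 1972.

\bibitem[KM]{KM} B. Kruglikov, V. Matveev, {\it Submaximal metric projective and metric affine structures}, arXiv:1304.4426.

\bibitem[KM2]{KM2} B. Kruglikov, V. Matveev, {\it Almost every path structure is not variational}, arXiv:2203.15029.

\bibitem[KT]{KT} B. Kruglikov, D. The, {\it The gap phenomenon in parabolic geometries}, arXiv:1303.1307.

\bibitem[La]{La} J. Lang, {\it Finsler metrics on surfaces admitting three projective vector fields}, arXiv:1908.02696.

\bibitem[MS]{MS} V.\,S. Matveev, E. Scholz, {\it Light cone and Weyl compatibility of conformal and projective structures}, Gen. Relativity Gravitation {\bf52} (2020), 66.

\bibitem[Mi]{Mi} J. Mike\v s, {\it Estimates of orders of groups of projective transformations of Riemannian spaces}, Math. Notes {\bf43} (1988), 145--148.

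\bibitem[O]{O} B. O'Neill, {\it Semi-Riemannian geometry}, Academic Press, 1983.

\bibitem[P]{P} R. Penrose, {\it Any space-time has a plane wave as a limit}, in: Differential Geometry and Relativity, Reidel, 1976, 271--275.

\bibitem[Sh]{Sh} Z. Shen, {\it Differential geometry of spray and Finsler spaces}, Kluwer, 2001.

\end{thebibliography}

\end{document}
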